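\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lk}{\operatorname{lk}}

\title{Pulling apart 2-spheres in a 4-manifold is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact, smooth, simply connected 4-manifold $X$ for which no algorithm decides whether given elements of $\pi_2(X)$ are represented by maps with pairwise disjoint images. In fact, every recursively enumerable set of integers is the set of parameters at which some affine family of 2-spheres in such a manifold can be pulled apart. Hence the higher-order intersection invariants of Matsumoto and of Schneiderman and Teichner cannot be completed to a computable obstruction.

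The proof treats the choice of Whitney disks as the unknown in a system of quadratic equations. Dual spheres for selected Whitney disks switch off the unwanted equations, and those that remain are the $2\times 2$ permanents of a bipartite graph. A computation with differential forms shows that these equations obstruct all disjoint representatives.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Classes $A_1,\dots,A_m\in\pi_2(X)$ {\em can be pulled apart} if they are represented by maps $S^2\to X$ with pairwise disjoint images, that is, by a link map. Each sphere may intersect itself, so the question is the same in the smooth and topological categories.

In a simply connected 4-manifold, two spheres can be pulled apart exactly when their intersection number vanishes \cite{Ko}. For three spheres one also needs Matsumoto's triple invariant, and that suffices \cite{Ma,Ya}. For more spheres, Schneiderman and Teichner \cite{ST1} developed an obstruction theory using Whitney towers. Their obstructions depend on choices of Whitney disks, and the problem of extracting complete invariants from them has remained open. Our main result is that complete invariants cannot be computable.

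\begin{thm}\label{thm:main}
There are a compact, smooth, simply connected 4-manifold $X$ and an integer $m$ such that no algorithm decides whether given classes $A_1,\dots,A_m\in\pi_2(X)$ can be pulled apart.
\end{thm}

The manifold is fixed and $\pi_2(X)=H_2(X)$ is free abelian, so the input is just an integer matrix. The set of inputs that can be pulled apart is recursively enumerable, because one can search through simplicial representatives. Nothing more can be said about its complexity, even along a line:

\begin{thm}\label{thm:re}
Let $S\subset\Z$ be recursively enumerable. There are a compact, smooth, simply connected 4-manifold $X$ and classes $B,A_1,\dots,A_m\in\pi_2(X)$ such that
\[
(A_1+nB,\,A_2,\dots,A_m)\ \text{ can be pulled apart}\quad\Longleftrightarrow\quad n\in S.
\]
\end{thm}

Both theorems come from a complete solution of the problem for an explicit family of manifolds. Let $\Gamma$ be a finite simple bipartite graph whose vertices $1,\dots,m$ are divided into {\em left} and {\em right} ones. A {\em square} is a 4-cycle in $\Gamma$. Take one unknown $u_{ab}$ for each edge. For a square $s$ with left vertices $a,a'$ and right vertices $b,b'$, set
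\[
q_s(u):=u_{ab}\,u_{a'b'}+u_{ab'}\,u_{a'b}.
\]
Given an integer $c_s$ for each square, the {\em square system} $(\Gamma,c)$ consists of the equations $q_s(u)=c_s$, one for {\em every} square $s$. Solutions are always meant to be integral.

\begin{thm}\label{thm:criterion}
The 4-manifold $X_\Gamma$ and the classes $A_i(c)\in\pi_2(X_\Gamma)$ of Definition~\ref{def:X} have the following property: $A_1(c),\dots,A_m(c)$ can be pulled apart if and only if $(\Gamma,c)$ has a solution.
\end{thm}

\subsection{Seeing the manifolds via classical links}
The manifold $X_\Gamma$ is made from $B^4$ by attaching 2-handles along a split union of three kinds of links:
\begin{itemize}
\item $0$-framed Borromean rings;
\item $0$-framed Hopf links with both components Bing doubled;
\item a single $+1$-framed unknot.
\end{itemize}
Thus its intersection form has rank one. The classes $A_i(c)$ lie in the radical of this form. The unknown $u_{ab}$ records how often a Whitney disk between the spheres $a$ and $b$ runs over the $+1$-framed handle.

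The boundary of $X_\Gamma$ is essential to the argument. We do not decide the analogous question for closed simply connected manifolds, and we make no attempt to minimize $m$.

\subsection{Some history of disjoint 2-spheres in 4-manifolds}
The three-dimensional ancestor of the problem is Milnor's theorem that a link is homotopically trivial if and only if its invariants with distinct indices vanish \cite{Mi}. Matsumoto's invariant \cite{Ma} is an analogue of the triple linking number. Its indeterminacy is linear, so its vanishing is easy to test.

The obstructions $\lambda_n$ of \cite{ST1} generalize Milnor's invariants in all orders; see \cite{Sc} for a survey. That paper shows that orders $0$ and $1$ give the whole obstruction after connected sum with enough copies of $S^2\times S^2$. Without stabilization, it finds that the indeterminacy of $\lambda_2$ for four spheres is quadratic and leads to questions in number theory, some of which were taken up in \cite{KN}. This is the closest earlier work. Theorem~\ref{thm:criterion} shows that, with enough spheres, these quadratic indeterminacies contain all of Hilbert's tenth problem.

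\subsection{Related work}
Quadratic Diophantine equations were used in \cite{CKMVW} to show that the extension problem for continuous maps is undecidable. There they arise from Whitehead products. Hilbert's tenth problem also underlies the undecidability results of \cite{MW} for embeddings of high-dimensional manifolds.

Our argument in Section~\ref{sec:necessary} is in the spirit of the description of Milnor's invariants by Massey products \cite{Po,Tu}. The realization of trees by Bing doubling is due to Cochran \cite{Co}, and its Whitney tower form is taken from \cite{CST}.

\subsection{Main ideas}
Our strategy resembles a step in Schneiderman and Teichner's classification of link maps $S^2\amalg S^2\to S^4$ \cite{ST2}, although we use none of its results. In the proof of their Metabolic Unlinking Theorem, finger moves supply extra Whitney disks, and each Whitney disk $W$ is replaced by a sum $W\#T$ with a sphere $T$. The spheres $T$ are the unknowns. Asking that the new disks have vanishing intersections is a quadratic condition on them. It can be met there because accessory spheres are dual to the Whitney disks, and further finger moves provide more dual pairs.

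We consider finger moves between {\em different} spheres. Such intersections have no accessory disks, so a Whitney disk has a dual sphere only if the ambient manifold provides one. This lets us prescribe which Whitney disks have duals. We provide one for each pair of spheres that is not an edge of $\Gamma$, and also for the Whitney disks of order two. These duals absorb every obstruction except one integer for each square. The Whitney disks belonging to edges can be changed by multiples of $\CP^1$, which changes these integers by $q_s(u)$.

For the converse we must control all link maps, not just those built in this way. Any link map determines integers $u_{ab}$ through cup products in its complement, and we show that they solve the square system.

\section{Whitney disks with dual spheres}\label{sec:models}

All 4-manifolds in this paper are smooth, oriented and simply connected.

\subsection{Non-repeating Whitney towers}
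We recall what we need from \cite{ST1}. Consider generically immersed spheres labeled $1,\dots,m$, and give the $i$th sphere the rooted tree with the single leaf $i$. A Whitney disk pairing intersections between surfaces with rooted trees $I$ and $J$ gets the rooted tree $(I,J)$. An intersection point between such surfaces gets the unrooted tree $\langle I,J\rangle$ obtained by joining the roots. The {\em order} of a tree is its number of trivalent vertices. A tree is {\em non-repeating} if its labels are distinct.

A {\em non-repeating Whitney tower of order $n$} consists of the spheres together with framed Whitney disks that pair all non-repeating intersections of order less than $n$. Repeating intersections are ignored.

Let $\Lambda_n$ be the abelian group generated by vertex-oriented non-repeating trees of order $n$, modulo the antisymmetry and Jacobi relations. In order $2$ the Jacobi relation reads
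\begin{equation}\label{eq:jacobi}
\langle(i,j),(k,l)\rangle+\langle(j,k),(i,l)\rangle+\langle(k,i),(j,l)\rangle=0.
\end{equation}
Orientations of Whitney disks determine vertex orientations. For a tower $\cW$ of order $n$, let $\lambda_n(\cW)\in\Lambda_n$ be the signed sum of the trees of its unpaired non-repeating intersections of order $n$.

\begin{thm}[\cite{ST1}]\label{thm:ST}
Let $A=(A_1,\dots,A_m)$ be spheres in a simply connected 4-manifold.
\begin{enumerate}
\item If $A$ supports a non-repeating Whitney tower $\cW$ of order $n$ with $\lambda_n(\cW)=0$, then $A$ is homotopic to spheres supporting one of order $n+1$.
\item If $A$ supports a non-repeating Whitney tower of order $m-1$, then $A$ can be pulled apart.
\end{enumerate}
\end{thm}

\subsection{Dual spheres}
A {\em dual sphere} for a Whitney disk $W_J$ in a tower $\cW$ is an embedded sphere with trivial normal bundle that meets $\cW$ in exactly one point, transversely in the interior of $W_J$.

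\begin{lem}\label{lem:tube}
Let $\cW$ be a non-repeating tower of order $n$ in which $W_J$ has a dual sphere $R$. Let $I$ be a rooted tree with at least two leaves such that $\langle I,J\rangle$ is non-repeating of order $n$. Then $\lambda_n(\cW)$ can be changed by either of $\pm\langle I,J\rangle$ without changing the homotopy classes of the spheres. Moreover, $R$ and any other dual spheres disjoint from $R$ remain dual spheres.
\end{lem}
\begin{proof}
A finger move between two surfaces of the tower creates two intersections, which are paired by a framed embedded Whitney disk with interior disjoint from everything else. Performing one finger move for each trivalent vertex of $I$, starting at the leaves, we obtain such a disk $W_I$ and no unpaired intersections. Since $I$ has at least two leaves, $W_I$ is a Whitney disk and not one of the spheres.

Now tube $W_I$ into a parallel copy of $R$. The disk stays framed and acquires one intersection, with $W_J$. Its sign is controlled by the orientation of the copy. All finger moves and tubes follow arcs, so they miss the dual spheres.
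\end{proof}

\subsection{The building blocks}\label{sec:blocks}
Start with a Hopf link and call one component $R$. Bing double the other component and label the two new components $i$ and $j$. The result is the Borromean rings, denoted $L_{(i,j)}$. Bing doubling one of the two new components once more gives a link $L_{((i,j),k)}$, in which $i,j$ label the last pair and $k$ labels the component that was left alone. By the symmetry of the Borromean rings, $L_{((i,j),k)}$ is the Hopf link with both components Bing doubled, the two {\em Bing pairs} being $\{i,j\}$ and $\{k,R\}$.

For $J=(i,j)$ or $J=((i,j),k)$, let $P_J$ be the result of attaching $0$-framed 2-handles to $B^4$ along $L_J$. Its intersection form is zero. Each link component gives a sphere, formed from the core of its handle and a disk in $B^4$. The spheres other than $R$ are called {\em labeled}.

The two components of a Bing double bound disks meeting in two points, and these points are paired by a Whitney disk that ends in a disk spanning the undoubled curve; see \cite[Section 3]{CST}. Applying this once or twice gives:
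\begin{quote}
$(*)$ The labeled spheres of $P_J$ support a Whitney tower with no unpaired intersections, whose top Whitney disk $W_J$ has $R$ as a dual sphere.
\end{quote}
We fix orientations on the two model links and use them for all copies. The orientation of $R$ in the four-component model will be specified in Lemma~\ref{lem:boundary}.

\begin{defi}\label{def:X}
For each square $s$ of $\Gamma$ choose names $a,a'$ for its left vertices and $b,b'$ for its right vertices, and write $a(s):=a$. Let $X_0$ be the boundary connected sum of the following blocks:
\begin{itemize}
\item[(N)] one copy of $P_{(i,j)}$ for each pair $i<j$ that is {\em not} an edge of $\Gamma$;
\item[(Q)] one copy of $P_{((a',b'),b)}$ for each square $s$, with dual sphere called $R_s$;
\item[(H$_n$)] for each $3\le n\le m-2$, one copy of $P_{((i,j),k)}$ for each ordered triple of distinct vertices.
\end{itemize}
Set $X_\Gamma:=X_0\#\CP^2$ and
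\[
A_i(c):=\sum(\text{spheres labeled } i)\ +\sum_{s:\ a(s)=i}c_s\,R_s\ \in\pi_2(X_\Gamma).
\]
\end{defi}

Note that $X_\Gamma$ does not depend on $c$.

\section{Square systems: Proof of Theorems~\ref{thm:main} and~\ref{thm:re}}\label{sec:squares}

In this section we derive the first two theorems from Theorem~\ref{thm:criterion}. The main point requiring care is that every square imposes an equation, so no accidental squares may be created.

\begin{prop}\label{prop:encode}
For each recursively enumerable $S\subset\Z$ there are a square system $(\Gamma,c)$ and a square $s_0$ such that $n\in S$ if and only if the system obtained by adding $n$ to $c_{s_0}$ has a solution.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:re} and~\ref{thm:main}]
Take $(\Gamma,c)$ and $s_0$ from Proposition~\ref{prop:encode} and number the vertices so that $a(s_0)=1$. Adding $n$ to $c_{s_0}$ adds $nR_{s_0}$ to $A_1(c)$ and leaves the other classes unchanged. So Theorem~\ref{thm:criterion} gives Theorem~\ref{thm:re} with $B=R_{s_0}$. Choosing $S$ non-recursive gives Theorem~\ref{thm:main}.
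\end{proof}

\subsection{Gluing square systems}

\begin{lem}\label{lem:glue}
Glue a bipartite graph $C$ to $\Gamma$, left vertices to left vertices, in one of two ways:
\begin{itemize}
\item identify one edge of $C$ with an edge of $\Gamma$; or
\item identify two edges at distance at least $5$ in $C$ with two edges of $\Gamma$, which may touch or coincide.
\end{itemize}
Then every square of the resulting graph is a square of $\Gamma$ or of $C$.
\end{lem}
\begin{proof}
A square that is not in $\Gamma$ has a vertex outside $\Gamma$. If it misses $\Gamma$ it lies in $C$. Otherwise, follow it in both directions from that vertex until it reaches $\Gamma$. This gives a path in $C$ of length between $2$ and $4$, so both ends lie on the same identified edge. If the ends coincide, the path is a square of $C$. If not, the path has odd length, hence length $3$, and the fourth side is the identified edge.
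\end{proof}

So a solution of a glued system is a pair of solutions that agree on the identified edges. We use three gadgets.

\subsubsection*{Zeros}
Take the complete bipartite graph with two left and three right vertices. Its unknowns form three vectors $v_1,v_2,v_3\in\Z^2$, and its three squares give the numbers $h(v_i,v_j)$, where $h((x,y),(x',y'))=xy'+x'y$. Prescribe
\[
h(v_1,v_2)=1,\qquad h(v_1,v_3)=h(v_2,v_3)=0.
\]
The form $h$ is even and $h(v_1,v_2)$ is odd, so $v_1$ and $v_2$ are independent over $\Q$. Since $h$ is nondegenerate, $v_3=0$. The vectors $(1,0),(0,1),(0,0)$ are a solution. Gluing this gadget along an edge of $v_3$ therefore forces that edge to be zero and has no other effect. The same is true with $1$ replaced by $-1$.

\subsubsection*{Ladders}
Take a row of five squares, with rungs $r_0,\dots,r_5$, and prescribe the value $1$ on each square. In each square, force one of the two edges that are not rungs to be zero. The equations become $r_{j-1}r_j=1$. Hence joining two edges by a ladder, glued along $r_0$ and $r_5$, says exactly that they have the same value and that this value is $\pm1$.

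\subsubsection*{Wires}
For $k=6$ or $7$, take a path with vertices $p_0,\dots,p_{k+1}$ and edges $e_j=p_jp_{j+1}$. For $1\le j\le k$ add a vertex $w_j$ adjacent to $p_{j-1}$ and $p_{j+1}$. The only squares are $p_{j-1}p_jp_{j+1}w_j$, and we prescribe $0$ on each. The edges $e_0$ and $e_k$ have distance $k-1\ge5$. If all edges at the vertices $w_j$ have the same value $\varepsilon=\pm1$, the equations say that $e_j=-e_{j-1}$. So the value of $e_k$ is $(-1)^k$ times that of $e_0$.

\subsection{Proof of Proposition~\ref{prop:encode}}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an integer polynomial $P$ such that $n\in S$ if and only if $P(n,y)=0$ has an integer solution $y$. Introducing unknowns for intermediate values, we turn this into a system of equations of the forms
\[
y_k=y_iy_j,\qquad y_k=y_i+y_j,\qquad y_i=\text{constant},
\]
together with one equation $y_1=n$.

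Additions can be removed by an identity of Julia Robinson \cite{Ro}. The equation
\[
(xz+1)(yz+1)=z^2(xy+1)+1
\]
is equivalent to $z(x+y-z)=0$. Imposing it for both $(x,y,z)$ and $(x,y+1,z+1)$ is thus equivalent to $x+y=z$. So we only need products, constants, and equations $y_j=y_i$ and $y_j=y_i+1$. With an extra unknown $y_0$ required to equal $1$, each of these has the form
\begin{equation}\label{eq:normal}
y_iy_j\pm y_ky_l=\text{constant}.
\end{equation}
The parameter appears only in the equation $y_0y_1+y_0y_0=n+1$.

Now build $\Gamma$ as follows.
\begin{enumerate}
\item Start with one separate edge $x_i$ for each unknown $y_i$, and one separate square for each equation~\eqref{eq:normal}, carrying the constant of that equation.
\item Join two opposite sides of that square by wires to $x_i$ and $x_j$, and the other two sides by wires to $x_k$ and $x_l$. Use wires of length $6$, except that the wire to $x_l$ has length $7$ if the sign in~\eqref{eq:normal} is negative.
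\item Join each edge at each vertex $w_j$ of each wire to $x_0$ by a ladder.
\end{enumerate}
Lemma~\ref{lem:glue} applies at every step. The resulting system has a solution exactly when there are integers $x_i$, with $x_0=\pm1$, that satisfy all equations~\eqref{eq:normal}. Those equations are unchanged when all unknowns change sign, so we may take $x_0=1$. Let $s_0$ be the square of the equation containing $n$, with $c_{s_0}=1$. \qed

\medskip
We record one more example, which will fix a sign in Section~\ref{sec:sufficient}.

\begin{lem}\label{lem:sign}
There is a square system $(\Gamma,c)$ that has a solution while $(\Gamma,-c)$ has none.
\end{lem}
\begin{proof}
Join an edge to itself by a ladder. This system has a solution. After negating all constants, the zeros are still forced and the equations become $r_{j-1}r_j=-1$. They give $r_5=-r_0=\pm1$, contradicting $r_5=r_0$.
\end{proof}

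\section{From disjoint spheres to solutions}\label{sec:necessary}

Write $X=X_\Gamma$ and $A_i=A_i(c)$. Products of differential forms are wedge products.

\begin{prop}\label{prop:necessary}
If $A_1,\dots,A_m$ can be pulled apart, then $(\Gamma,c)$ has a solution.
\end{prop}

\subsection{The boundary}
For exact 2-forms $\gamma=d\eta$ and $\gamma'$ on a closed oriented 3-manifold, put $\lk(\gamma,\gamma'):=\int\eta\,\gamma'$. This does not depend on $\eta$. If the forms are Poincar\'e dual to disjoint curves and are supported near them, it is the linking number of the curves, up to a fixed sign.

The group $H_1(\partial X)$ is freely generated by the meridians of the $0$-framed link components. We orient each meridian as the boundary of a cocore that meets the corresponding sphere positively.

\begin{lem}\label{lem:boundary}
For a suitable orientation of $R$ in the four-component model, there are closed 1-forms $\beta_1,\dots,\beta_m$ on $\partial X$ with the following properties.
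\begin{enumerate}
\item The integral of $\beta_i$ over a meridian is the multiplicity with which $A_i$ runs over the corresponding handle.
\item For each edge $ab$ of $\Gamma$, the form $\beta_a\beta_b$ is exact.
\item For each square $s$, with its chosen names $a,b,a',b'$,
\[
\lk(\beta_a\beta_b,\ \beta_{a'}\beta_{b'})=-c_s\qquad\text{and}\qquad \lk(\beta_a\beta_{b'},\ \beta_{a'}\beta_b)=0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
The manifold $\partial X$ is the connected sum of the boundaries of the blocks. In each summand we choose closed forms dual to the meridians that vanish on the balls where the sums are taken.

The boundary of $P_{(i,j)}$ is the 3-torus, and the meridians are its circle factors. Here any such choice of forms will do.

Removing a neighborhood of the third circle from this 3-torus shows that $0$-surgery on a Bing pair turns a solid torus into $F\times S^1$, where $F$ is a punctured torus. The meridians of the pair form a basis of $H_1(F)$. The curve $\partial F$ is the meridian of the solid torus, and the fiber $S^1$ is its longitude. Therefore
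\[
\partial P_{((i,j),k)}=(F\times S^1)\cup(F'\times S^1),
\]
where $\partial F$ is glued to the fiber of the second piece and $\partial F'$ to the fiber of the first. Each fiber is null-homologous, and the two fibers have linking number $\pm1$.

Let $\alpha_i,\alpha_j$ be pulled back from compactly supported closed forms on the interior of $F$. Let $\alpha_k,\alpha_R$ be pulled back in the same way from $F'$. Forms from different Bing pairs have disjoint supports. The products $\alpha_i\alpha_j$ and $\alpha_R\alpha_k$ are Poincar\'e dual to the two fibers, up to sign. So they are exact and $\lk(\alpha_R\alpha_k,\alpha_i\alpha_j)=\pm1$. Orient $R$ so that this number is $-1$.

Define $\beta_i$ as the sum of the forms of all components labeled $i$, plus $\sum_{a(s)=i}c_s\alpha_{R_s}$. Then (1) holds.

For an edge $ab$, the product $\beta_a\beta_b$ vanishes on the summands of type (N), because their two labels do not span an edge. On every other summand it is a multiple of one of the two exact products above. This gives (2). Primitives can be chosen to vanish on the connected sum balls, so $\lk$ is a sum of contributions from the summands.

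Two disjoint edges can have non-zero products on the same summand only if they are the two Bing pairs of a block of type (Q), with $R_s$ read as $a(s)$. Two disjoint edges of a bipartite graph lie in at most one square. So only the block of $s$ contributes to (3). Its Bing pairs are $\{a',b'\}$ and $\{b,R_s\}$, and on it $\beta_a=c_s\alpha_{R_s}$. The two formulas follow.
\end{proof}

\subsection{The forms of a link map}

\begin{lem}\label{lem:forms}
If $A_1,\dots,A_m$ can be pulled apart, then there are 1-forms $\xi_i$ and closed 2-forms $\omega_{ij}$ on $X$, for $i\neq j$, such that:
\begin{enumerate}
\item $\omega_{ij}$ restricts to $\beta_i\beta_j$ on $\partial X$;
\item $\omega_{ij}\,\omega_{kl}=\xi_i\xi_j\xi_k\xi_l$ whenever $i,j,k,l$ are distinct;
\item $u_{ij}:=\int_{\CP^1}\omega_{ij}$ is an integer.
\end{enumerate}
\end{lem}
\begin{proof}
Represent the $A_i$ by disjoint generic immersions in the interior of $X$. Choose disjoint regular neighborhoods $N_i$, and let $Y$ be the complement of their interiors. Let $\tau_i$ be a closed 2-form with compact support in the interior of $N_i$ that is Poincar\'e dual to the $i$th sphere.

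The class $A_i$ has zero intersection with all of $H_2(X)$, so $\tau_i=d\xi_i$ for some 1-form $\xi_i$ on $X$. This form is closed outside the support of $\tau_i$. By Stokes' theorem, its integral over a loop in $Y$ is the intersection number of a spanning surface with the $i$th sphere. In particular $\xi_i$ has integral periods on $Y$. Applied to cocores, this also shows that $\xi_i|_{\partial X}$ is cohomologous to $\beta_i$. After adding an exact form supported in a collar, we may assume that $\xi_i|_{\partial X}=\beta_i$.

Next we use that the surfaces are spheres. Each $N_i$ is homotopy equivalent to a wedge of $S^2$ and some circles. So it has a map to a wedge of circles that induces an isomorphism on $H^1$. Pulling back one bump form from each circle gives a basis of $H^1(N_i;\R)$ represented by closed forms $\kappa_1,\kappa_2,\dots$ with disjoint supports. Thus $\kappa_p\kappa_q=0$ for all $p,q$.

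For $j\ne i$ the form $\xi_j$ is closed on $N_i$. After adding an exact form supported near $N_i$, we may assume that $\xi_j|_{N_i}$ is a linear combination of the $\kappa_p$. Then
\begin{equation}\label{eq:vanish}
\xi_j\xi_k=0\quad\text{and}\quad\xi_j\kappa_p=0\quad\text{on }N_i,\qquad\text{for } j,k\neq i.
\end{equation}

The 3-form $\tau_i\xi_j$ is closed and has compact support in the interior of $N_i$. By~\eqref{eq:vanish} it pairs trivially with $H^1(N_i;\R)$. By Poincar\'e duality, $\tau_i\xi_j=d\sigma_{ij}$ for a 2-form $\sigma_{ij}$ with compact support in the interior of $N_i$. Define
\[
\omega_{ij}:=\xi_i\xi_j-\sigma_{ij}+\sigma_{ji}.
\]
This form is closed because $d(\xi_i\xi_j)=\tau_i\xi_j-\tau_j\xi_i$, and it satisfies (1).

To check (2), expand the product. A product of two $\sigma$'s vanishes because their supports lie in different $N$'s. A term such as $\sigma_{ij}\xi_k\xi_l$ vanishes by~\eqref{eq:vanish}. Only $\xi_i\xi_j\xi_k\xi_l$ remains.

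For (3), use the exact sequence
\[
H_2(Y)\longrightarrow H_2(X)\longrightarrow \bigoplus_iH_2(N_i,\partial N_i)=\Z^m,
\]
whose second map is given by intersection numbers with the $A_i$. It shows that $[\CP^1]$ comes from $H_2(Y)$. On $Y$ we have $\omega_{ij}=\xi_i\xi_j$, which represents the cup product of two integral classes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:necessary}}
Let $\omega,\omega'$ be closed 2-forms on $X$ whose restrictions $\gamma,\gamma'$ to $\partial X$ are exact. Let $u,u'$ be their integrals over $\CP^1$. We claim that
\begin{equation}\label{eq:stokes}
\int_X\omega\,\omega'=uu'+\lk(\gamma,\gamma').
\end{equation}
Extend primitives of $\gamma$ and $\gamma'$ to 1-forms $\eta$ and $\eta'$ on $X$. Then $\omega-d\eta$ and $\omega'-d\eta'$ define classes in $H^2(X,\partial X;\R)$. Their Poincar\'e duals are $u[\CP^1]$ and $u'[\CP^1]$ modulo $H_2(X_0;\R)$, which is the radical of the intersection form. Hence $\int_X(\omega-d\eta)(\omega'-d\eta')=uu'$. By Stokes' theorem,
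\[
\int_X(\omega-d\eta)\,d\eta'=0\qquad\text{and}\qquad\int_Xd\eta\,\omega'=\lk(\gamma,\gamma').
\]
This proves~\eqref{eq:stokes}.

Now let $s$ be a square with vertices $a,b,a',b'$. Since 1-forms anticommute, Lemma~\ref{lem:forms}(2) gives
\[
\omega_{ab}\,\omega_{a'b'}+\omega_{ab'}\,\omega_{a'b}=\xi_a\xi_b\xi_{a'}\xi_{b'}+\xi_a\xi_{b'}\xi_{a'}\xi_b=0.
\]
All four forms $\omega$ belong to edges, so they are exact on $\partial X$. Integrating over $X$ and using~\eqref{eq:stokes} and Lemma~\ref{lem:boundary}(3), we get $q_s(u)-c_s=0$. The $u_{ab}$ are integers and do not depend on $s$, so they solve $(\Gamma,c)$. \qed

\section{From solutions to disjoint spheres: Proof of Theorem~\ref{thm:criterion}}\label{sec:sufficient}

We first prove the converse of Proposition~\ref{prop:necessary} up to a sign, which avoids comparing two sets of orientation conventions.

\begin{prop}\label{prop:sufficient}
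There is a sign $\delta=\pm1$, independent of $\Gamma$ and $c$, with the following property. If $(\Gamma,\delta c)$ has a solution, then $A_1(c),\dots,A_m(c)$ can be pulled apart.
\end{prop}

\begin{proof}
For $n\ge2$, let $Z_n\subset X_\Gamma$ consist of the $\CP^2$ summand and the blocks of types (N), (Q) and (H$_3$), \dots, (H$_n$). Let $A^n$ be the part of the tuple $A(c)$ that lies in $Z_n$. We show by induction that $A^n$ is represented by spheres supporting a non-repeating tower of order $n+1$ in $Z_n$. For $n=\max(2,m-2)$ we have $Z_n=X_\Gamma$, and Theorem~\ref{thm:ST}(2) then finishes the proof.

\smallskip
\noindent{\em Step 1: The initial tower.}
Represent $A^2$ by tubing together the labeled spheres and $|c_s|$ suitably oriented parallel copies of each $R_s$. Take the union of the towers $(*)$ in the blocks of $Z_2$. The only unpaired intersections are those of the copies of $R_s$ with the top Whitney disk of the block of $s$. Their tree is $\langle a,((a',b'),b)\rangle$, which up to sign is
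\[
t_s:=\langle(a,b),(a',b')\rangle.
\]
So we have a non-repeating tower of order $2$ with $\lambda_2=-\delta\sum_sc_st_s$. The sign $\delta$ depends only on the oriented model block. In every block of type (N), the Whitney disk $W_{(i,j)}$ has a dual sphere.

\smallskip
\noindent{\em Step 2: Changing the Whitney disks of the edges.}
Let $u$ be a solution of $(\Gamma,\delta c)$. For each edge $ab$, with $a$ on the left, do a finger move between the spheres $a$ and $b$. Let $W_{(a,b)}$ be the resulting Whitney disk, oriented according to the tree $(a,b)$. Tube it into $|u_{ab}|$ generic lines in $\CP^2$, oriented by the sign of $u_{ab}$. Restore its framing by boundary twists \cite[Section 1.3]{FQ}. These twists create only repeating intersections.

The disks belonging to two different edges $ab$ and $a'b'$ now have intersection number $u_{ab}u_{a'b'}$. Self-intersections are repeating, and so are intersections between the disks of adjacent edges. Hence the new tower $\cW$ has order $2$ and
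\[
\lambda_2(\cW)=\sum_{\{ab,\,a'b'\}}u_{ab}u_{a'b'}\,\langle(a,b),(a',b')\rangle-\delta\sum_sc_st_s,
\]
where the first sum runs over unordered pairs of disjoint edges.

\smallskip
\noindent{\em Step 3: Using the dual spheres of the non-edges.}
Let $D\subset\Lambda_2$ be generated by the trees $\langle(k,l),(i,j)\rangle$ in which $ij$ is not an edge. If $a,a'$ are left vertices and $b,b'$ are right vertices, then $aa'$ is not an edge. So~\eqref{eq:jacobi} and antisymmetry give
\[
\langle(a,b),(a',b')\rangle\equiv\langle(a,b'),(a',b)\rangle\pmod D.
\]
Suppose that $ab$ and $a'b'$ are disjoint edges. If they do not lie in a square, then $ab'$ or $a'b$ is not an edge, so their tree lies in $D$. Each square $s$ contains two pairs of disjoint edges, and both have tree congruent to $t_s$. Therefore
\[
\lambda_2(\cW)\equiv\sum_s\big(q_s(u)-\delta c_s\big)\,t_s=0\pmod D.
\]
By Lemma~\ref{lem:tube}, the dual spheres in the blocks of type (N) let us change $\lambda_2$ by any element of $D$. We can thus arrange that $\lambda_2=0$. Theorem~\ref{thm:ST}(1), applied in $Z_2$, gives a tower of order $3$.

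\smallskip
\noindent{\em Step 4: Higher orders.}
Let $3\le n\le m-2$ and suppose that $A^{n-1}$ supports a tower of order $n$ in $Z_{n-1}$. The blocks of type (H$_n$) have not been touched so far. Tube their labeled spheres to $A^{n-1}$ and add their towers $(*)$. This gives a tower of order $n$ on $A^n$ in which, for every ordered triple of distinct labels, some Whitney disk $W_{((i,j),k)}$ has a dual sphere. These dual spheres are pairwise disjoint.

By the Jacobi relation, every rooted tree is a linear combination of left-normed brackets. Hence $\Lambda_n$ is generated by trees $\langle I,((i,j),k)\rangle$, where $I$ has $n-1\ge2$ leaves. By Lemma~\ref{lem:tube} we can make $\lambda_n$ vanish. Theorem~\ref{thm:ST}(1), applied in $Z_n$, gives a tower of order $n+1$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} together show that $(\Gamma,c)$ has a solution whenever $(\Gamma,\delta c)$ has one, for every square system. By Lemma~\ref{lem:sign} this is false for $\delta=-1$. So $\delta=1$, and the two propositions are the two directions of the theorem.
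\end{proof}

\begin{thebibliography}{CKMVW}

\bibitem[CKMVW]{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek and U.~Wagner, {\em Extendability of continuous maps is undecidable}, Discrete Comput. Geom. 51 (2014).

\bibitem[Co]{Co} T.~Cochran, {\em Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. 84 (1990).

\bibitem[CST]{CST} J.~Conant, R.~Schneiderman and P.~Teichner, {\em Whitney tower concordance of classical links}, Geom. Topol. 16 (2012).

\bibitem[FQ]{FQ} M.~Freedman and F.~Quinn, {\em Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Ko]{Ko} K.~Kobayashi, {\em On a homotopy version of 4-dimensional Whitney's lemma}, Math. Sem. Notes Kobe Univ. 5 (1977).

\bibitem[KN]{KN} S.~Konyagin and M.~Nathanson, {\em Sums of products of congruence classes and of arithmetic progressions}, Int. J. Number Theory 5 (2009).

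\bibitem[MW]{MW} F.~Manin and S.~Weinberger, {\em Algorithmic aspects of immersibility and embeddability}, Int. Math. Res. Not. (2024).

\bibitem[Mat]{Mat} Yu.~Matiyasevich, {\em Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Ma]{Ma} Y.~Matsumoto, {\em Secondary intersectional properties of 4-manifolds and Whitney's trick}, Proc. Sympos. Pure Math. 32, Part 2 (1978).

\bibitem[Mi]{Mi} J.~Milnor, {\em Link groups}, Ann. of Math. 59 (1954).

\bibitem[Po]{Po} R.~Porter, {\em Milnor's $\bar\mu$-invariants and Massey products}, Trans. Amer. Math. Soc. 257 (1980).

\bibitem[Ro]{Ro} J.~Robinson, {\em Definability and decision problems in arithmetic}, J. Symbolic Logic 14 (1949).

\bibitem[Sc]{Sc} R.~Schneiderman, {\em Introduction to Whitney towers}, Winter Braids Lect. Notes 7 (2020).

\bibitem[ST1]{ST1} R.~Schneiderman and P.~Teichner, {\em Pulling apart 2-spheres in 4-manifolds}, Doc. Math. 19 (2014).

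\bibitem[ST2]{ST2} R.~Schneiderman and P.~Teichner, {\em The group of disjoint 2-spheres in 4-space}, Ann. of Math. 190 (2019).

\bibitem[Tu]{Tu} V.~Turaev, {\em The Milnor invariants and Massey products}, Zap. Nauchn. Sem. LOMI 66 (1976).

\bibitem[Ya]{Ya} M.~Yamasaki, {\em Whitney's trick for three 2-dimensional homology classes of 4-manifolds}, Proc. Amer. Math. Soc. 75 (1979).

\end{thebibliography}

\end{document}
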